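\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Entire stable solutions of double revolution]
{Bounded stable solutions of double revolution are constant up to dimension 7}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study bounded stable solutions of $-\Delta u=f(u)$ in the whole of $\R^n$ that are invariant under $O(m)\times O(n-m)$, with $2\leq m\leq n-2$. We prove that they are constant when $n\leq7$, for every $C^1$ nonlinearity. This settles the stable De Giorgi conjecture for general nonlinearities within the class of solutions of double revolution. Nothing is assumed on the sign or the zeros of $f$, nor on the growth of the energy. The result fails in $\R^8$, and it fails in $\R^7$ if only the gradient is bounded. As a consequence, we obtain a symmetry theorem in half-spaces of dimension up to 8.
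\end{abstract}

\maketitle

\section{Introduction and results}

Let $f\in C^1(\R)$, and let $u$ be a classical solution of
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\R^n.
\end{equation}
The solution is called \emph{stable} if
\begin{equation}\label{stab}
\int_{\R^n}\left\{|\nabla\xi|^2-f'(u)\xi^2\right\}dx\geq0
\end{equation}
for all Lipschitz functions $\xi$ with compact support.

The stable version of De Giorgi's conjecture asserts that, for $n\leq7$, bounded stable solutions depend on at most one Euclidean variable. The model case is the Allen--Cahn nonlinearity $f(u)=u-u^3$. We are concerned with the question for an arbitrary $f$, for which we refer to Dancer \cite{Da} and to the book \cite{D}. In this generality the answer is known in the plane and for radial solutions.

\begin{thm}[\cite{BCN2},\cite{GG},\cite{Da}]
For every $f\in C^1(\R)$, bounded stable solutions of \eqref{eq} in $\R^2$ are one-dimensional.
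\end{thm}

\begin{thm}[\cite{CC},\cite{V}]\label{radial}
For every $f\in C^1(\R)$ and $n\leq10$, bounded stable radial solutions of \eqref{eq} are constant.
\end{thm}

Building on the regularity theory of \cite{CFRS}, Dupaigne and Farina treated the nonlinearities that do not change sign.

\begin{thm}[\cite{DF}]
If $f\geq0$ and $n\leq10$, bounded stable solutions of \eqref{eq} are constant.
\end{thm}

Liouville theorems for sign-changing $f$ have been obtained in \cite{HZZ}; they necessarily carry hypotheses that exclude one-dimensional layers. For the Allen--Cahn equation the stable conjecture was recently proved in $\R^3$ \cite{CFFFS,LLW}, and a proof of De Giorgi's conjecture in $\R^8$ has been announced \cite{O}. The analysis of nearby layers for this equation, as in \cite{WW}, rests on the nondegeneracy of the two wells. A general $f$ may have degenerate wells, or infinitely many of them. To our knowledge, the conjecture for general $f$ is open for $3\leq n\leq7$.

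In this paper we solve it for the solutions of double revolution, the class in which the conjecture is known to break down in dimension 8. Write
\begin{equation}\label{double}
\R^n=\R^m\times\R^k,\qquad m\geq2,\quad k\geq2,
\end{equation}
and, for $x=(x',x'')$, let $s=|x'|$, $t=|x''|$, and $r=|x|$. A function is \emph{of double revolution} if it depends only on $s$ and $t$. Such a function is one-dimensional only when it is constant. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{double} and $n\leq7$. Let $f$ be any $C^1$ function, and let $u$ be a bounded stable solution of \eqref{eq} of double revolution. Then $u$ is constant.
\end{thm}

The novelty is that $f$ is arbitrary; we claim nothing new for $f(u)=u-u^3$. For instance, saddle-shaped solutions are unstable in dimensions 4 and 6 whatever the nonlinearity, which Cabr\'e and Terra \cite{CT1,CT2} proved for equations of Allen--Cahn type. We do not treat solutions without symmetry, nor the axially symmetric case $k=1$. For the latter, Fern\'andez-Real and Ros-Oton \cite{FR} obtained one-dimensional symmetry when $n\leq5$.

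\begin{rem}
The dimension is optimal. The saddle-shaped solution of the Allen--Cahn equation in $\R^4\times\R^4$ is stable \cite{LWW}, and even a global minimizer \cite{LS}.

Boundedness of $u$ cannot be replaced by boundedness of $\nabla u$. In $\R^7$, the function $u=\sqrt{1+r^2}$ solves \eqref{eq} with $f(u)=-6/u-1/u^3$ for $u\geq1$. It is stable by Hardy's inequality, since $f'(u)\leq6/r^2$ and $6<25/4$.
\end{rem}

The theorem has a consequence for the half-space problem of Berestycki, Caffarelli, and Nirenberg \cite{BCN2}.

\begin{cor}\label{half}
Assume \eqref{double} and $n\leq7$, and let $f\in C^1(\R)$ satisfy $f(0)\geq0$. Let $u$ be a bounded positive solution of $-\Delta u=f(u)$ in $\R^n\times(0,\infty)$ that vanishes on $\{x_{n+1}=0\}$ and depends only on $s$, $t$, and $x_{n+1}$. Then $u$ depends only on $x_{n+1}$.
\end{cor}

Our starting point is an idea of Cabr\'e and Ros-Oton \cite{CR}, who used it to bound extremal solutions in domains of double revolution; it is also the basis of \cite{FR}. One inserts $u_s\eta$ and $u_t\eta$ in \eqref{stab}, one at a time. The nonlinearity disappears, and what remains is a Hardy inequality, which is then tested with a power weight.

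To describe how we use it, set
\[
a=m-1,\qquad b=k-1,\qquad \mu=s^at^b,
\]
and let $Q=(0,\infty)^2$ and $Q_R=Q\cap\{r<R\}$. Points of $Q$ are denoted by $p=(s,t)$. We consider three vector fields, each with its potential:
\begin{equation}\label{fields}
\begin{aligned}
Z_1&=\partial_s, & Z_2&=\partial_t, & Z_3&=s\partial_t-t\partial_s,\\
V_1&=a/s^2,\quad & V_2&=b/t^2,\quad & V_3&=V_1+V_2.
\end{aligned}
\end{equation}
The first two are those of \cite{CR}. The third comes from the rotations that mix the two groups of variables. Let
\[
E(R)=\int_{Q_R}|\nabla u|^2\mu\,dp,
\]
which is a constant multiple of the Dirichlet energy in $B_R$. The three Hardy inequalities suffice when the energy grows no faster than that of a single layer.

\begin{prop}\label{slow}
Under the hypotheses of Theorem \ref{main}, assume that
\[
\liminf_{R\to\infty}R^{1-n}E(R)<\infty.
\]
Then $u$ is constant.
\end{prop}

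The main difficulty is that only $E(R)\leq CR^n$ is available. The solution might have more and more layers at large distances, and for a general $f$ neither their profiles nor their interaction are known. We show that in this situation the Hardy inequalities pass to \emph{one} limiting level curve.

The reason is that a bounded function with large energy must go up and down many times. Hence a typical level curve has close neighbours of the opposite orientation. These confine a nodal domain of $Z_iu$, and the test functions of \cite{CR} can be restricted to that domain at no cost. The precise statement, valid in every dimension, is as follows. We write $\lambda=st/r$, and $d\ell$ for arc length.

\begin{prop}\label{curve}
Assume \eqref{double}. Let $f\in C^1(\R)$, and let $u$ be a bounded stable solution of \eqref{eq} of double revolution with $R^{1-n}E(R)\to\infty$ as $R\to\infty$.

Then there is a curve $\gamma\in H^2_{\rm loc}(\R;Q)$, with $|\dot\gamma|=\lambda(\gamma)$ and unit normal $\nu$, that has the following property. For $i=1,2,3$ and $g=Z_i\cdot\nu$,
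\begin{equation}\label{hardycurve}
\int_\gamma g^2V_i\,\eta^2\mu\,d\ell\leq\int_\gamma g^2\Big(\frac{d\eta}{d\ell}\Big)^2\mu\,d\ell
\end{equation}
for every $\eta\in H^1(\R)$ with compact support in $\{g\neq0\}$.
\end{prop}

Section 2 contains the Hardy inequalities and the proof of Proposition \ref{slow}. In Section 3 we show that no such curve exists when $n\leq7$, which gives Theorem \ref{main} and Corollary \ref{half}. Proposition \ref{curve} is proved in Section 4.

\section{Proof of Proposition \ref{slow}}

Let $u$ be a bounded stable solution of double revolution. By elliptic estimates, $\nabla u$ is bounded and $u\in W^{3,q}_{\rm loc}$ for all $q<\infty$. We regard $u$ as a function on $Q$, where
\[
\mu^{-1}\dv(\mu\nabla u)+f(u)=0.
\]
From now on, $\nabla$ and $\dv$ are the planar operators. Differentiating, we find that $z=Z_iu$ satisfies
\begin{equation}\label{lin}
\mu^{-1}\dv(\mu\nabla z)+f'(u)z=V_iz\quad\text{in }Q,\qquad i=1,2,3.
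\end{equation}
For $i=3$ this holds because $su_t$ and $tu_s$ both solve the same equation with the additional term $2u_{st}$ on the right.

The first lemma is the inequality of \cite[Section 2]{CR}, restricted to a nodal domain.

\begin{lem}\label{nodal}
Let $z=Z_iu$ and let $\eta$ be Lipschitz. The inequality
\begin{equation}\label{hardy}
\int_Dz^2V_i\,\eta^2\mu\,dp\leq\int_Dz^2|\nabla\eta|^2\mu\,dp
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[a)] $D\subset Q$ is open, $\eta$ has compact support in $Q$, and $z=0$ on $\partial D\cap\supp\eta$.
\item[b)] $D=Q$ and $\eta$ has bounded support.
\end{itemize}
\end{lem}

\begin{proof}
In case a), $z\eta\chi_D$ is Lipschitz with compact support in $Q$. Use it in \eqref{stab}, and subtract the identity obtained by testing \eqref{lin} with $z\eta^2\chi_D$.

Since $a,b\geq1$, logarithmic cut-offs give functions $0\leq\zeta_\epsilon\leq1$ that vanish near the axes, tend to 1 in $Q$, and satisfy $\int_{Q_R}|\nabla\zeta_\epsilon|^2\mu\to0$ for every $R$. Case b) follows by applying a) to $\eta\zeta_\epsilon$ and using Fatou's lemma.
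\end{proof}

We will use the notation
\begin{equation}\label{wnuW}
w=|\nabla u|,\qquad \nu=\nabla u/w,\qquad W=u_s\nabla u_t-u_t\nabla u_s,
\end{equation}
and we set $|\nabla\nu|=0$ where $w=0$. Note that $|W|=w^2|\nabla\nu|$. The next lemma controls the curvature of the level lines and prevents the energy from concentrating on the axes.

\begin{lem}\label{curv}
There is a constant $C$, depending only on $n$, such that for all $R>0$
\[
\int_{Q_R}w^2\left\{|\nabla\nu|^2+\frac1{Rs}+\frac1{Rt}\right\}\mu\,dp\leq\frac{C}{R^2}E(4R).
\]
\end{lem}

\begin{proof}
The inequality of Sternberg and Zumbrun \cite{SZ} states that stable solutions satisfy
\[
\int_{\R^n}\left\{|D^2_xu|^2-|\nabla_xw|^2\right\}\eta^2dx\leq\int_{\R^n}w^2|\nabla_x\eta|^2dx
\]
for all Lipschitz $\eta$ with compact support. In our variables, with a standard cut-off, it gives
\begin{equation}\label{SZ}
\int_{Q_{2R}}\left\{w^2|\nabla\nu|^2+V_1u_s^2+V_2u_t^2\right\}\mu\,dp\leq\frac C{R^2}E(4R).
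\end{equation}
By Cauchy--Schwarz, $\int_{Q_R}(u_s^2/s+u_t^2/t)\mu\leq CE(4R)/R$.

The second component of $W$ is $W_2=\partial_t(u_su_t)-\partial_s(u_t^2)$. Multiply it by $\zeta\mu$, where $\zeta\geq0$ equals 1 in $Q_R$, vanishes for $r\geq2R$, and has $|\nabla\zeta|\leq C/R$. As $\mu$ vanishes on the axes, integration by parts yields
\[
a\int_Q\frac{u_t^2}{s}\zeta\mu\,dp=\int_Q\Big\{W_2\zeta+\frac bt u_su_t\zeta+u_su_t\zeta_t-u_t^2\zeta_s\Big\}\mu\,dp.
\]
By \eqref{SZ} and Cauchy--Schwarz, the right-hand side is at most $CE(4R)/R$. The term $u_s^2/t$ is handled in the same way.
\end{proof}

The restriction on the dimension enters only through the next lemma and Theorem \ref{radial}. Assume $n\leq7$ and, without loss of generality, $a\leq b$. Since $a+b=n-2\leq5$, either $b\leq3$ or $(a,b)=(1,4)$. We define
\[
(Z_*,V_*)=(Z_3,V_3)\ \text{ if }b\leq3,\qquad (Z_*,V_*)=(Z_2,V_2)\ \text{ if }b=4.
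\]
We state the lemma for measures, because it will be applied both to $u$ and to a curve.

\begin{lem}\label{meas}
Let $n\leq7$. Let $\sigma$ be a nonnegative Borel measure on $Q$ such that
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{2-n}\int_{Q_R}s^{-1}\,d\sigma<\infty
\end{equation}
and, for all $\eta\in C^1_c([0,\infty))$,
\begin{equation}\label{hardymeas}
\int_Q|Z_*|^2V_*\,\eta(r)^2\,d\sigma\leq\int_Q|Z_*|^2\eta'(r)^2\,d\sigma.
\end{equation}
Then $\sigma=0$.
\end{lem}

\begin{proof}
Let $\alpha=\sqrt a+\sqrt b$ if $b\leq3$, and $\alpha=2$ if $b=4$. In both cases $V_*\geq\alpha^2/r^2$. The function $\eta_0=(1+r^2)^{-\alpha/2}$ satisfies $|\eta_0'|<\alpha\eta_0/r$. Testing with $\eta_0$ cut off between $R$ and $2R$, we obtain
\begin{equation}\label{test}
\int_{Q_R}|Z_*|^2\left\{V_*\eta_0^2-\eta_0'^2\right\}d\sigma\leq CR^{-2\alpha-2}\int_{Q_{2R}\setminus Q_R}|Z_*|^2\,d\sigma .
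\end{equation}
The integrand on the left is positive in $Q$. It therefore suffices to show that the right-hand side tends to zero along a sequence $R\to\infty$. Choose the sequence so that $\int_{Q_{2R}}s^{-1}d\sigma\leq CR^{n-2}$. In particular, $\sigma(Q_{2R})\leq CR^{n-1}$.

If $b\leq3$, then $|Z_*|=r$ and the right-hand side is at most $CR^{n-1-2\alpha}$. The condition $2\alpha>n-1$ is equivalent to
\[
(\sqrt a-1)^2+(\sqrt b-1)^2<1.
\]
It holds because $a\leq2$ and $b\leq3$.

If $b=4$, then $n=7$, and the right-hand side equals $CR^{-6}\sigma(Q_{2R}\setminus Q_R)$, which is bounded. Since $V_2-4/r^2\geq4s^2/r^4$, \eqref{test} shows that $\int_{\{r>1\}}s^2r^{-8}d\sigma<\infty$. Given $\delta>0$, we split the annulus according to whether $s\geq\delta R$ or not:
\[
R^{-6}\sigma(Q_{2R}\setminus Q_R)\leq\frac C{\delta^2}\int_{\{r\geq R\}}\frac{s^2}{r^8}\,d\sigma+\frac{\delta}{R^5}\int_{Q_{2R}}\frac{d\sigma}s.
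\]
The upper limit of this quantity is at most $C\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
Let $d\sigma=|Z_*|^{-2}(Z_*u)^2\mu\,dp$. Lemma \ref{nodal} b) gives \eqref{hardymeas}. Lemma \ref{curv} and the hypothesis on $E$ give \eqref{growth}. Hence $Z_*u\equiv0$.

If $b\leq3$, this says that $u$ is radial in $\R^n$. If $b=4$, it says that $u$ is a radial function of $x'\in\R^2$ alone. In the latter case $u$ is also stable in $\R^2$, as one sees by taking $\xi(x')\zeta(x''/R)$ in \eqref{stab} and letting $R\to\infty$. In both cases Theorem \ref{radial} shows that $u$ is constant.
\end{proof}

\section{Classification of stable solutions}

To each field in \eqref{fields} we attach coordinates on $Q$:
\begin{equation}\label{coord}
(y_1,y_2)=(t,s)\ \text{ for }Z_1,\qquad (s,t)\ \text{ for }Z_2,\qquad (r,\theta)\ \text{ for }Z_3,
\end{equation}
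where $\theta$ is the polar angle. Then $Z_i=\partial/\partial y_2$. Along a curve with unit normal $\nu$ we have $|Z_i\cdot\nu|\,d\ell=|Z_i|\,|dy_1|$. In particular, an arc on which $Z_i\cdot\nu\neq0$ is a graph over the variable $y_1$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{slow}, it suffices to rule out the case $R^{1-n}E(R)\to\infty$. In that case, let $\gamma=\gamma(\tau)$ be the curve of Proposition \ref{curve}.

Fix $i$, let $g=Z_i\cdot\nu$, and let $J\subset\R$ be a connected component of $\{g\neq0\}$. On $\gamma(J)$ consider the measure $d\sigma=|Z_i|^{-2}g^2\mu\,d\ell$. We have $d\sigma\leq\mu\,|dy_1|$, the coordinate $y_1$ is monotone on $J$, and $\mu/s\leq r^{n-3}$. Thus
\begin{equation}\label{len}
\int_{Q_R}s^{-1}d\sigma\leq R^{n-2}\quad\text{for all }R.
\end{equation}

We claim that, for all $\eta\in C^1_c([0,\infty))$,
\begin{equation}\label{nocut}
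\int|Z_i|^2V_i\,\eta(r)^2\,d\sigma\leq\int|Z_i|^2\eta'(r)^2\,d\sigma.
\end{equation}
To see this, apply \eqref{hardycurve} to the function equal to
\[
\eta(r)\,\zeta(\tau/L)\,\min\left\{1,(|g|/\epsilon-1)^+\right\}
\]
on $J$ and to zero elsewhere, where $\zeta$ is a cut-off equal to 1 on $[-1,1]$ and supported in $[-2,2]$. For fixed $L$, the derivative of the last factor contributes at most
\[
C_L\int_{\{\epsilon<|g|<2\epsilon,\ |\tau|<2L\}}\dot g^2\,d\tau.
\]
This tends to zero with $\epsilon$, since $g\in H^1_{\rm loc}$. Next, $d\ell=\lambda\,d\tau$, and $\mu/\lambda=rs^{a-1}t^{b-1}$ is bounded on bounded sets. Hence the derivative of the second factor contributes at most $C/L$. Letting $\epsilon\to0$ and then $L\to\infty$, and using $|dr/d\ell|\leq1$, we obtain \eqref{nocut}.

For $Z_i=Z_*$, \eqref{len} and \eqref{nocut} contradict Lemma \ref{meas}. There is therefore no such component $J$, that is, $Z_*\cdot\nu\equiv0$ on $\gamma$. It follows that $\gamma$ is a quarter circle $\{r=r_0\}$ if $b\leq3$, and a half-line $\{s=s_0\}$ if $b=4$.

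On the quarter circle $Z_2\cdot\nu\neq0$, and \eqref{nocut} with $i=2$ is false when $\eta=1$ near $r_0$. On the half-line $|Z_1\cdot\nu|=1$ and $V_1=a/s_0^2$. Then \eqref{nocut} with $i=1$ and $\eta=\zeta(r/R)$ gives $R^{b+1}\leq CR^{b-1}$ for large $R$, which is false as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
We use two known facts on bounded positive solutions in a half-space with zero boundary values; see \cite{BCN1,BCN2}. If $f(0)\geq0$, then $\partial_{n+1}u>0$. If $f(\sup u)\leq0$, then $u$ depends only on $x_{n+1}$.

By the first fact, the linearized equation has a positive solution, so $u$ is stable. The limit $\overline u(x)=\lim_{x_{n+1}\to\infty}u(x,x_{n+1})$ is then a bounded stable solution in $\R^n$, and it is of double revolution. By Theorem \ref{main} it is constant, necessarily equal to $\sup u$. Thus $f(\sup u)=0$, and the second fact applies.
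\end{proof}

\section{Isolating one level curve}

This section is devoted to Proposition \ref{curve}. We rescale the solution and regard its energy as a measure on the set of level curves, in the spirit of Smirnov's decomposition of vector fields \cite{Sm}. We then show that typical curves have neighbours of the opposite orientation, and that $|\nabla u|$ is nearly constant along them. Finally we apply Lemma \ref{nodal} between two such neighbours.

Since $E(R)\leq CR^n$, we may choose $R_j$ maximizing $R^{-n-1}E(R)$ in $[j,\infty)$. Let
\[
v_j(p)=\Lambda_j^{-1}u(R_jp),\qquad \Lambda_j^2=R_j^{2-n}E(R_j).
\]
Each $v_j$ is a stable solution for some nonlinearity $f_j\in C^1$, and
\begin{equation}\label{norm}
\int_{Q_1}|\nabla v_j|^2\mu\,dp=1,\qquad \int_{Q_R}|\nabla v_j|^2\mu\,dp\leq R^{n+1}\quad\text{for }R\geq1.
\end{equation}
The boundedness of $u$ and $\nabla u$, together with the hypothesis on $E$, gives
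\begin{equation}\label{eps}
\epsilon_j:=(\osc v_j)\,\|\nabla v_j\|_{L^\infty}\leq\frac{CR_j^{n-1}}{E(R_j)}\longrightarrow0.
\end{equation}

We write $v=v_j$. The quantities $w,\nu,W$ in \eqref{wnuW} now refer to $v$, and constants never depend on $j$. Let
\[
H=w^2(1+|\nabla\nu|^2),\qquad P=\tfrac12w^2+F_j(v),
\]
where $F_j'=f_j$; thus $P$ is Modica's function \cite{M}. With $(\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1)$, the equation and \eqref{lin} give
\[
\nabla P=W^\perp-(\nabla\log\mu\cdot\nabla v)\nabla v,\qquad \dv(\mu W)=(V_2-V_1)v_sv_t\,\mu .
\]
From this, Lemma \ref{curv}, and \eqref{norm}, on each compact set $K\subset Q$ we have
\begin{equation}\label{H}
\int_KH\,dp\leq C,\qquad |W|+|\nabla P|+|\dv W|\leq CH.
\end{equation}
Moreover, along level curves,
\begin{equation}\label{tang}
w\,\nabla w\cdot\nu^\perp=\nabla P\cdot\nu^\perp=W\cdot\nu,\qquad\text{so that}\qquad |\nabla\log w\cdot\nu^\perp|\leq|\nabla\nu|.
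\end{equation}

By Sard's theorem and the coarea formula, $w^2dp$-almost every point lies on a regular level set of $v$. Only such levels will be considered. For such a point $p$, let $\gamma_p$ solve
\[
\dot\gamma_p=(\lambda\nu^\perp)(\gamma_p),\qquad\gamma_p(0)=p,
\]
and set $\rho_p(\tau)=w(\gamma_p(\tau))/w(p)$. Since $\lambda\leq\min\{s,t\}$, the curve is defined for all $\tau$. If $p\in K$ and $|\tau|\leq T$, it stays in a compact set $K'\subset Q$ depending only on $K$ and $T$. The flow preserves the measure $\lambda^{-1}w\,dp$, because $w\nu^\perp$ is divergence free. Hence, for every Borel function $G\geq0$,
\begin{equation}\label{flow}
\int_Kw^2(p)\int_{-T}^T\rho_p(\tau)\,G(\gamma_p(\tau))\,d\tau\,dp\leq C(K,T)\int_{K'}w^2G\,dp.
\end{equation}

Let $S_p$ be the path $(\gamma_p,\nu(\gamma_p),\rho_p)$, stopped in each time direction as soon as $\rho_p$ reaches $1/2$ or $2$, and kept constant afterwards. Let $\Pi_j$ be the image of the measure $e^{-r}w^2\mu\,dp$ under $p\mapsto S_p$. It is a measure on $C(\R;Q\times S^1\times[1/2,2])$, which we endow with locally uniform convergence.

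By \eqref{norm} and Lemma \ref{curv}, the measures $e^{-r}w^2\mu\,dp$ are tight in $Q$, with masses bounded above and below. Use \eqref{flow} with $G=|\nabla\nu|^2$, together with \eqref{tang} and Chebyshev's inequality. Outside a set of starting points of arbitrarily small measure, the paths $S_p$ are then bounded in $H^1(-T,T)$ for every $T$, uniformly in $j$. By Prokhorov's theorem, along a subsequence,
\[
\Pi_j\rightharpoonup\Pi\neq0,
\]
and $\Pi$ is concentrated on $H^1_{\rm loc}$ paths.

Fix any $S=(\gamma,\nu,\rho)\in\supp\Pi$. Let $J$ be the largest open interval containing 0 on which $1/2<\rho<2$. Paths close to $S$ are not stopped on compact subsets of $J$, and so $\dot\gamma=\lambda(\gamma)\nu^\perp$ in $J$.

Let $Z$ be one of the fields \eqref{fields}, with potential $V$ and coordinates \eqref{coord}. Let $I\subset J$ be a compact interval on which $Z\cdot\nu\neq0$. We assume $Z\cdot\nu>0$, the other case being symmetric. Then $\gamma(I)$ is a $C^1$ graph $y_2=h(y_1)$ over a compact interval $A$, and we view $\rho$ as a function on $A$. Segments with $y_1$ constant will be called vertical.

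By an \emph{arc} we mean a piece $\Gamma$ of a regular level set of $v$ which is the graph of a $C^1$ function $h_\Gamma$ over all of $A$. On an arc $Zv$ does not vanish, and we call the arc \emph{positive} or \emph{negative} according to its sign. Distinct arcs are disjoint, and hence ordered by height. The \emph{mass} of a family of arcs is the integral of $w^2\,dp$ over its union.

Let $w_\Gamma$ be the value of $w/\rho$ at the left endpoint of $\Gamma$. For small $\delta\in(0,1/10)$, let $\G_j$ be the family of positive arcs with
\[
|h_\Gamma-h|<\delta,\qquad |h_\Gamma'-h'|<\delta,\qquad |w/w_\Gamma-\rho|<\delta\qquad\text{on }A.
\]
These arcs, and the regions between them, lie in a fixed compact set $K\subset Q$. On them $Z\cdot\nu\geq g_0$ for some fixed $g_0>0$.

If $S_p$ lies in a small enough neighbourhood of $S$, then $\gamma_p$ contains an arc of $\G_j$. The $\Pi_j$-measure of that neighbourhood has positive lower limit. Taking for $G$ in \eqref{flow} the characteristic function of the union of $\G_j$, we deduce that for large $j$
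\begin{equation}\label{mass}
\text{the mass of }\G_j\text{ is at least }c_0=c_0(\delta)>0.
\end{equation}

We need an elementary fact about curves confined to a thin strip.

\begin{lem}\label{trap}
Given $M,l>0$, there is $d>0$, independent of $j$, with the following property. Let $\Gamma\in\G_j$. Let $\Gamma'$ be a $C^2$ curve of length at least $l$, lying over $A$ within vertical distance $d$ of $\Gamma$, and such that the integral of its squared curvature is at most $M$. Then $\Gamma'$ is a graph over a subinterval of $A$, and its slope differs from $h'$ by at most $2\delta$.
\end{lem}

\begin{proof}
Given a small $l'\leq l$, each point of $\Gamma'$ belongs to a piece of length $l'$. On this piece the tangent turns by at most $\sqrt{Ml'}$, so it is close to the direction of the chord. If $d$ is much smaller than $l'$, this chord is nearly parallel to a chord of $\Gamma$ of comparable length. The slope of the latter differs from $h'$ by at most $\delta+o(1)$ as $l'\to0$. It suffices to fix first $l'$ and then $d$.
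\end{proof}

The following lemma is the heart of the proof, and the place where \eqref{eps} is used.

\begin{lem}\label{barrier}
Let $\F_j\subset\G_j$ be measurable subfamilies whose masses are bounded below by a positive constant. Then, for large $j$, there are two arcs $\Gamma<\widehat\Gamma$ of $\F_j$ and a negative arc $\Gamma'$ lying between them. Moreover, $w_\Gamma$ is bounded below by a positive constant, and the integral of $H$ over the region between $\Gamma$ and $\widehat\Gamma$ tends to zero as $j\to\infty$.
\end{lem}

\begin{proof}
The arcs with $w_\Gamma<w_0$ have mass at most $Cw_0^2$. Discarding them, we may assume that $w_\Gamma\geq w_0>0$ on $\F_j$.

\emph{Step 1. Choice of $\Gamma$ and $\widehat\Gamma$.} For a regular value $q$, let $\Sigma(q)$ be the sum of $w_\Gamma$ over the finitely many arcs of $\F_j$ contained in $\{v=q\}$. Let
\[
\mathcal E(q)=\int_{\{v=q\}\cap K}w(1+|\nabla\nu|^2)\,d\ell.
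\]
By the coarea formula, $\int\Sigma\,dq\geq\kappa$ for some fixed $\kappa>0$, while $\int\mathcal E\,dq\leq C$. With $M=3C/\kappa$, there is therefore a level $q$ such that
\[
\Sigma(q)\geq\frac{\kappa}{3\osc v}\qquad\text{and}\qquad\mathcal E(q)\leq M\Sigma(q).
\]
Indeed, the levels violating either condition contribute at most $\kappa/3$ to $\int\Sigma\,dq$. By \eqref{eps}, every arc of $\F_j$ at this level has $w_\Gamma\leq C\epsilon_j\Sigma(q)$.

For each of these arcs $\Gamma$, other than the highest, let $\widehat\Gamma$ be the next one above, and let $U$ be the region between the two. These regions are disjoint. We claim that, for large $j$, one of them satisfies
\begin{equation}\label{good}
\int_U(1+H)\,dp\leq\sqrt{\epsilon_j},\qquad \int_{\{v=q\}\cap U}w(1+|\nabla\nu|^2)\,d\ell\leq2Mw_\Gamma.
\end{equation}
The first inequality fails for at most $C/\sqrt{\epsilon_j}$ arcs. Together with the highest arc, they contribute at most $C\sqrt{\epsilon_j}\,\Sigma(q)$ to $\Sigma(q)$. The arcs for which the second inequality fails contribute at most $\Sigma(q)/2$. This proves the claim. Since $\Gamma$ and $\widehat\Gamma$ are uniformly Lipschitz graphs and $|U|\to0$, the vertical width of $U$ tends to zero.

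\emph{Step 2. The negative arc.} By \eqref{H} and \eqref{good}, the oscillation of $P$ on the vertical section of $U$ over $y_1$ is at most $\epsilon_j^{1/4}$, except for a set of $y_1\in A$ of measure at most $C\epsilon_j^{1/4}$. We call the remaining sections good.

On $\{v=q\}$ the function $P-w^2/2$ is constant. Also, $w\geq\frac25w_\Gamma$ on $\Gamma$, and $w_\Gamma\geq w_0$. Hence, for large $j$,
\begin{equation}\label{wlow}
w\geq w_\Gamma/3\quad\text{at all points of $\{v=q\}$ that lie on good sections.}
\end{equation}

Take a good section over the middle third of $A$. On it, $v>q$ just above $\Gamma$ and $v<q$ just below $\widehat\Gamma$. It thus contains a point $p$, strictly between the two arcs, with $v(p)=q$ and $Zv(p)\leq0$. Let $\Gamma'$ be the connected component of $p$ in
\[
\{v=q,\ w\geq w_\Gamma/4\}\cap\overline U.
\]
As $q$ is a regular value, $\Gamma'$ meets neither $\Gamma$ nor $\widehat\Gamma$. By \eqref{good},
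\[
\int_{\Gamma'}(1+|\nabla\nu|^2)\,d\ell\leq8M.
\]
This bounds the integral of the squared curvature of $\Gamma'$. By \eqref{tang}, it also bounds the $C^{1/2}$ seminorm of $\log w$ along $\Gamma'$.

The length of $\Gamma'$ is bounded below. Indeed, either $\Gamma'$ is closed and has total curvature at least $2\pi$, or it reaches a lateral side of $U$, or $w$ decreases along it from at least $w_\Gamma/3$ to $w_\Gamma/4$.

By Lemma \ref{trap}, for large $j$ the curve $\Gamma'$ is a graph with bounded slope over an interval $A'\subset A$, whose length is bounded below. Every point of $A'$ is within distance $C\epsilon_j^{1/4}$ of a point of $A'$ whose section is good. By \eqref{wlow} and the H\"older bound, $w>w_\Gamma/4$ on all of $\Gamma'$, including its endpoints. These endpoints must then lie on the lateral sides of $U$, so $A'=A$. Hence $\Gamma'$ is an arc, and it is negative because $Zv(p)\leq0$.
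\end{proof}

As a first consequence, the gradient has constant size along limiting curves.

\begin{lem}\label{const}
Every $S=(\gamma,\nu,\rho)\in\supp\Pi$ has $\rho\equiv1$. In particular $J=\R$ and, for all compact $K\subset Q$ and all $T>0$ and $\delta\in(0,1/2)$,
\begin{equation}\label{typical}
\int_{\{p\in K\,:\ \sup_{|\tau|\leq T}|\rho_p(\tau)-1|\geq\delta\}}w^2\,dp\longrightarrow0\quad\text{as }j\to\infty.
\end{equation}
\end{lem}

\begin{proof}
With $I$, $Z$, and $A$ as above, apply Lemma \ref{barrier} to $\F_j=\G_j$. Let $U'$ be the region between $\Gamma$ and $\Gamma'$. The function
\[
\Theta=\min\{1,(Z\cdot\nu)^+/g_0\}
\]
equals 1 on $\Gamma$ and 0 on $\Gamma'$, and it satisfies $|\nabla\Theta|\leq C(1+|\nabla\nu|)$ in $\{w>0\}$.

Given $\psi=\psi(y_1)\in C^1_c({\rm int}\,A)$, we apply the divergence theorem to $\psi\Theta W$ in $U'$. Critical points of $v$ cause no difficulty. Indeed, $|W|\leq w|D^2v|$, so one may first multiply by $\min\{1,w/\epsilon\}$ and then let $\epsilon\to0$. By \eqref{tang} and \eqref{H},
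\[
\frac12\left|\int_A\psi'\,w^2|_\Gamma\,dy_1\right|=\left|\int_\Gamma\psi\,W\cdot\nu\,d\ell\right|\leq C\|\psi\|_{C^1}\int_{U'}H\,dp\longrightarrow0.
\]
Dividing by $w_\Gamma^2$, which is bounded below, we get $|\int_A\psi'\rho^2dy_1|\leq5\delta\|\psi'\|_{L^1}$. Since $\delta$ is arbitrary, $\rho$ is constant on $I$.

Near any point of $J$, one of $Z_1\cdot\nu$ and $Z_2\cdot\nu$ is nonzero. Hence $\rho\equiv\rho(0)=1$ on $J$, and $J=\R$ by continuity. Finally, the paths with $\sup_{|\tau|\leq T}|\rho-1|\geq\delta$ form a closed set disjoint from $\supp\Pi$. This gives \eqref{typical}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Choose $S=(\gamma,\nu,1)\in\supp\Pi$ of class $H^1_{\rm loc}$. Then $\dot\gamma=\lambda(\gamma)\nu^\perp$ on $\R$ and $\gamma\in H^2_{\rm loc}$. Let $I$, $Z$, $V$, $A$, and $h$ be as above. Let $\eta\in C^1_c(Q)$ be supported over the interior of $A$, and set
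\[
G(p,\nu)=(Z\cdot\nu)^2\left\{|\nabla\eta|^2-V\eta^2\right\}\mu.
\]
We will prove that
\begin{equation}\label{goal}
\int_{\gamma(I)}G\,d\ell\geq0.
\end{equation}

Suppose not. Call an arc $\Gamma$, of either sign, \emph{regular} if $|h_\Gamma-h|\leq2\delta$, $|h'_\Gamma-h'|\leq2\delta$, and $\max_\Gamma w\leq(1+3\delta)\min_\Gamma w$. The arcs of $\G_j$ are regular. By continuity, we can fix $\delta$ and $c_1>0$ such that
\begin{equation}\label{neg}
\int_\Gamma wG\,d\ell\leq-c_1\int_\Gamma w\,d\ell\quad\text{for every regular arc }\Gamma.
\end{equation}
We will choose a large number $M$, then a large integer $N$, and finally let $j\to\infty$. The constants $C$ below depend on none of them.

\emph{Step 1. A thin strip with negative sides.} Single arcs have zero mass. We can therefore divide $\G_j$, according to height, into $3N$ consecutive families of equal mass, and group these into $N$ consecutive triples. The regions spanned by the triples are disjoint. By \eqref{H}, the integral of $1+H$ over one of them is at most $C/N$.

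Apply Lemma \ref{barrier} to the first and to the third family of that triple. For large $j$ we obtain two negative arcs, and we let $U$ be the open region between them. Then
\begin{equation}\label{strip}
\int_UH\,dp\leq C/N.
\end{equation}
The region $U$ contains the middle family, whose mass is at least $c_0/(3N)$ by \eqref{mass}. Moreover, $U$ lies between two arcs of $\G_j$ that enclose an area at most $C/N$. Hence its vertical width is at most $C/\sqrt N$.

\emph{Step 2. Most of the strip is filled by regular arcs.} Fix $T$ so large that a curve with speed $\lambda$ traverses in time less than $T$ any graph over $A$ that is $2\delta$-close to $h$ in $C^1$. Consider the points $p\in U\cap\supp\eta$ such that
\begin{equation}\label{nice}
\sup_{|\tau|\leq T}|\rho_p-1|<\delta\qquad\text{and}\qquad\int_{-T}^T\left(|\nabla\nu|^2\chi_U\right)(\gamma_p(\tau))\,d\tau\leq M.
\end{equation}
By \eqref{typical}, \eqref{flow}, and \eqref{strip}, the integral of $w^2$ over the remaining points of $U\cap\supp\eta$ is at most $C/(MN)+o(1)$ as $j\to\infty$.

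Let $p$ satisfy \eqref{nice}. Follow $\gamma_p$ in both directions until it reaches a lateral side of $U$ or until $|\tau|=T$. This curve cannot cross the two arcs that bound $U$. Its length is bounded below, because $\supp\eta$ is away from the lateral sides. The integral of its squared curvature is at most $CM$. If $N$ is large depending on $M$, Lemma \ref{trap} shows that it is a graph whose slope is within $2\delta$ of $h'$. By the choice of $T$ it reaches both lateral sides, and by \eqref{nice} it is a regular arc.

\emph{Step 3. The Hardy inequality in the strip.} Let $D=U\cap\{Zv>0\}$. Since the two arcs bounding $U$ are negative, $Zv=0$ on $\partial D\cap\supp\eta$. Lemma \ref{nodal} a), applied to $v$, gives $\int_Dw^2G\,dp\geq0$.

A regular arc in $U$ is either contained in $D$, apart from its endpoints, or disjoint from $D$. The arcs of the middle family are of the first kind. By the coarea formula, \eqref{neg}, and Step 2,
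\[
0\leq\int_Dw^2G\,dp\leq-\frac{c_0c_1}{3N}+\frac C{MN}+o(1).
\]
This is a contradiction if $M>3C/(c_0c_1)$ and $j$ is large. Thus \eqref{goal} holds.

To conclude, let $\eta_0,\beta\in C^1_c({\rm int}\,A)$, and take
\[
\eta=\eta_0(y_1)+\beta(y_1)\left(y_2-h(y_1)\right),
\]
cut off away from $\gamma(I)$. On the curve, $\eta=\eta_0$ and $\nabla\eta=\nabla\eta_0+\beta\,\nabla(y_2-h)$. Here $\nabla(y_2-h)$ is a continuous nonvanishing normal field. We may thus choose $\beta$ so that the normal component of $\nabla\eta$ on $\gamma(I)$ is uniformly as small as we wish. Then \eqref{goal} yields \eqref{hardycurve} for $\eta_0$. The general case follows by density, treating separately each component of $\{g\neq0\}$.
\end{proof}

\end{document}
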